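# Justifiable Improvements from a Single Cycle Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Arribillaga (2026) improve on Deferred Acceptance while overriding only the priorities of students who gain or who cannot gain. Why does no other improvement of this kind dominate the one their algorithm finds? We show that it is enough to run the algorithm's first step once more, at the final matching. One short lemma then yields both their existence theorem and their constrained-efficiency theorem, for arbitrary quotas and every run of the algorithm. As a by-product, no justifiable matching benefits a strict superset of the algorithm's beneficiaries.

## 1. One Cycle, Used Twice

Deferred Acceptance (DA) respects every priority, but it can leave students who would all gain by exchanging seats. An authority that permits such exchanges must decide whose priorities may be overridden. Ortega and Arribillaga (2026), henceforth OA, call an improvement over DA *justifiable* if each student whose priority is overridden either gains from it or could not gain from any improvement.

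Their main theorem concerns an algorithm, SJBC+, with three phases. It finds a first improvement with the Just-Below-Cutoffs (JBC) mechanism, enlarges the set of beneficiaries, and finally lets the beneficiaries trade among themselves. The theorem says that every run ends, in polynomial time, at a justifiable improvement that retains JBC's beneficiaries and is dominated by no justifiable matching. The last property is the delicate one. A dominating matching may have additional beneficiaries, and so may override priorities that the algorithm had to respect.

OA's proof contains two cycle constructions. The first, on schools, shows that JBC finds an improvement. The second, on students, proves constrained efficiency: it chooses a bijection between leavers and entrants at each school, repairs that bijection with an auxiliary map, and distinguishes cases according to the resulting cycle. Justifiability is verified separately in each phase.

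Our contribution is to remove the second construction and the separate verifications. Given a justifiable matching that dominates the outcome, we run JBC at the outcome, among the students who would gain. The cycle it finds is one that the algorithm should have executed. For justifiability, we observe that all three phases select from sets of one form, $F(B)$, whose members are automatically justifiable.

Apart from the definitions, the proof uses a count of seats and the fact that a map from a nonempty finite set to itself has a cycle. The running time also uses the polynomial solvability of the assignment problem.

**Outline.** Section 2 credits earlier work, and Section 3 sets up the model. Section 4 proves the cycle lemma, states OA's Theorems 1 and 2 under the same numbers, and derives the by-product. Section 5 closes the paper. Appendices A and B prove the two theorems.

## 2. Literature

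Justifiability, JBC, SJBC+ and Theorems 1 and 2 are due to OA. Theirs is the only earlier proof that we know of. We do not revisit their results on consent and incentives.

The idea of letting each school select its highest-priority claimant, among the students who gain from a dominating matching, comes from the stable improvement cycles of Erdil and Ergin (2008). Both of OA's constructions are related to it, and Lemma 3 below is a version of it. We claim no novelty for that device. What we add is the observation that a single instance of it covers both theorems, together with the formulation that makes this visible.

Dur, Gitmez and Yılmaz (2019) and Kitahara and Okumura (2021) extend improvement cycles to allowable violations and partial priorities. Faenza and Zhang (2022) use similar cycles on schools to compute Kesten's (2010) efficiency-adjusted DA, and Kitahara and Okumura (2026) compare Kesten's mechanism with improvement cycles. In those papers the permitted violations are given in advance, whereas here they depend on the matching. We invoke none of their results.

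Lemma 1 is well known (Erdil and Ergin, 2008; Alva and Manjunath, 2019), and Lemma 2 replaces OA's criterion in terms of edge labels. We prove both.

## 3. Model

There are finite sets $I$ of students and $S$ of schools. Student $i$ has a strict preference $\succ_i$ over $S\cup\{s_\emptyset\}$, where the null school $s_\emptyset$ has unlimited capacity. School $s\in S$ has a quota $q_s$ and a strict priority order $\triangleright_s$. When $h\triangleright_s i$, we say that $h$ *outranks* $i$ at $s$.

A matching $\mu$ gives each student $i$ a school $\mu_i\in S\cup\{s_\emptyset\}$ and respects the quotas. It *violates the priority* of $h$ if, for some $i$, student $h$ prefers $\mu_i$ to $\mu_h$ and outranks $i$ there. A matching $\nu$ *Pareto-dominates* $\mu$ if $\nu\ne\mu$ and $\nu_i\succcurlyeq_i\mu_i$ for all $i$.

**The baseline.** Let $\delta$ be the outcome of student-proposing DA. It is stable (Gale and Shapley, 1962), in the following sense:

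> **(S)** If $s\succ_i\delta_i$, then $s\in S$, school $s$ is full under $\delta$, and all its students under $\delta$ outrank $i$.

Our proofs use nothing else about $\delta$, so they apply to any baseline matching that satisfies (S).

Let $\mathcal M$ consist of $\delta$ and the matchings that Pareto-dominate it. In passing from one matching to another, a student who changes school *departs* from the old one and *arrives* at the new one.

**Lemma 1.** *Between any two members of $\mathcal M$, every school has as many arrivals as departures.*

*Proof.* Let $\mu\in\mathcal M$. By (S), a school with an arrival from $\delta$ to $\mu$ is already full under $\delta$. Hence no school, $s_\emptyset$ included, has more students under $\mu$ than under $\delta$. The totals agree, so each school has the same number of students under every member of $\mathcal M$. ∎

The same count shows that members of $\mathcal M$ leave no desired seat empty. OA's restriction to non-wasteful matchings therefore holds automatically.

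**Justifiability.** The *beneficiaries* of $\mu\in\mathcal M$ and the *improvable* students are
$$\mathcal B(\mu)=\{i:\mu_i\succ_i\delta_i\},\qquad \mathcal I=\bigcup_{\mu\in\mathcal M}\mathcal B(\mu).$$
A matching $\mu\in\mathcal M$ is *justifiable* if it violates the priority of no student in $\mathcal I\setminus\mathcal B(\mu)$.

**Eligibility.** For $B\subseteq I$, call $i$ *$B$-eligible* for $s$ if no $h\in\mathcal I\setminus B$ both prefers $s$ to $\delta_h$ and outranks $i$ at $s$. By (S), student $i$ is always eligible for $\delta_i$. Define
$$F(B)=\{\mu\in\mathcal M:\ B\subseteq\mathcal B(\mu)\text{ and every } i \text{ is } B\text{-eligible for }\mu_i\}.$$
The members of $F(\emptyset)$ are called *strongly justifiable*.

An *improvement cycle* at $\mu$ is a cyclic list of distinct students, each of whom prefers the next one's school to her own. *Executing* it gives each of them that school. The cycle is *$B$-eligible* if each of its students is $B$-eligible for the school she receives.

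**Lemma 2.**

(a) *Every justifiable $\mu$ lies in $F(\mathcal B(\mu))$.*

(b) *Every member of $F(B)$ is justifiable.*

(c) *Executing a $B$-eligible cycle at a member of $F(B)$ gives a member of $F(B)$.*

*Proof.* A non-beneficiary $h$ has $\mu_h=\delta_h$. So $\mu\in\mathcal M$ is justifiable exactly when every $i$ is $\mathcal B(\mu)$-eligible for $\mu_i$. This gives (a). It also gives (b), because enlarging $B$ preserves eligibility. In (c), nobody is hurt and each student who moves is $B$-eligible for her new school. ∎

**Relation to the labelled envy digraph.** OA describe improvements by cycle packings. These are permutations $\pi$ of $I$ such that $\delta_{\pi(i)}\succ_i\delta_i$ whenever $\pi(i)\ne i$. Such a permutation induces the matching $i\mapsto\delta_{\pi(i)}$ in $\mathcal M$, whose beneficiaries are the students moved by $\pi$. Every member of $\mathcal M$ arises in this way, since Lemma 1 lets us pair arrivals with departures at each school.

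OA label an edge $i\to j$ with the improvable students who prefer $\delta_j$ to their DA school and outrank $i$ there. That label is contained in $B$ exactly when $i$ is $B$-eligible for $\delta_j$. In particular, their strongly justifiable matchings, which are those induced by packings with empty labels, coincide with ours.

## 4. Results

### 4.1 Existence and Structure

Take $\mu\in\mathcal M$ and a nonempty family $\mathcal N$ of matchings that Pareto-dominate $\mu$. Say that $i$ *wants* $s$ if $s\succ_i\mu_i$. Define:

- $D$, the students who are better off under some $\nu\in\mathcal N$ than under $\mu$;
- $T$, the schools wanted by some member of $D$ (a nonempty set, contained in $S$ by (S));
- $e(s)$, for $s\in T$, the student with the highest priority at $s$ among the members of $D$ who want it;
- $f(s)=\mu_{e(s)}$, that student's current school.

**Lemma 3.** *For each $s\in T$, school $f(s)$ has an arrival from $\mu$ to some $\nu\in\mathcal N$. Consequently $f$ maps $T$ into itself and has a cycle. For any cycle of $f$, moving $e(s)$ to $s$ for each $s$ on it executes an improvement cycle at $\mu$.*

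*Proof.* Student $e(s)$ departs from $f(s)$ under some $\nu\in\mathcal N$, so by Lemma 1 somebody arrives there. That student lies in $D$ and wants $f(s)$. Thus $f(s)\in T$, and finiteness gives a cycle. Along a cycle, the students $e(s)$ occupy distinct schools, one at each school of the cycle, and each $e(s)$ wants $s$. ∎

*The JBC mechanism.* Suppose that $\delta$ is Pareto-inefficient. Take $\mu=\delta$ and $\mathcal N=\mathcal M\setminus\{\delta\}$, so that $D=\mathcal I$. Distinct cycles of $f$ share no school, and hence no student. Execute all of them, and call the result $\mu^0$.

This is OA's mechanism. A school rejects a student during DA exactly when she prefers it to her DA school, and by (S) she is then below its cutoff. So $T$ is their set $S^*(P)$, and $e(s)$ is their just-below-cutoff student.

**Theorem 1 (Ortega and Arribillaga).** *If $\delta$ is Pareto-inefficient, then $\mu^0$ is strongly justifiable and Pareto-dominates $\delta$. Moreover, a matching is strongly justifiable if and only if it results from executing some subset of the JBC cycles at $\delta$.*

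The point is that, among the improvable students who want $s$, only $e(s)$ is $\emptyset$-eligible for it. Appendix A gives the proof. When $\delta$ is efficient, $\mathcal M=\{\delta\}$ and there is nothing to characterize.

**Example 1.** There are three schools with one seat each. Unlisted schools are unacceptable. DA assignments are in bold, and $i_4$ is unassigned.

| $i_1$ | $i_2$ | $i_3$ | $i_4$ | | $s_1$ | $s_2$ | $s_3$ |
|---|---|---|---|---|---|---|---|
| $s_2$ | $s_3$ | $s_1$ | $s_1$ | | $i_1$ | $i_2$ | $i_3$ |
| $\boldsymbol{s_1}$ | $s_1$ | $\boldsymbol{s_3}$ | $s_2$ | | $i_4$ | $i_4$ | $i_4$ |
| | $\boldsymbol{s_2}$ | | $s_3$ | | $i_2$ | $i_1$ | $i_2$ |
| | | | | | $i_3$ | $i_3$ | $i_1$ |

Here $\mathcal I=\{i_1,i_2,i_3\}$. The matching $\nu$ that gives these three students their first choices is justifiable. It is not strongly justifiable, because $i_2$ wants $s_1$ and outranks $i_3$ there. JBC has $e(s_1)=e(s_3)=i_2$ and $e(s_2)=i_1$, so it swaps $i_1$ and $i_2$.

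Now apply Lemma 3 again, at $\mu^0$ and with $\mathcal N=\{\nu\}$. This time $D=\{i_2,i_3\}$, and the cycle swaps these two students. It is $\mathcal B(\mu^0)$-eligible, since $i_2$ has become a beneficiary.

### 4.2 The Sequential Algorithm

*The SJBC+ algorithm.*

1. Start from $\mu^0$.
2. (Expansion.) Let $B$ be the current set of beneficiaries. Replace the current matching by any member of $F(B)$ with the largest number of beneficiaries. Repeat until a round leaves the set of beneficiaries unchanged, and call that set $B^*$.
3. (Refinement.) While there is a $B^*$-eligible improvement cycle whose students all lie in $B^*$, execute any such cycle.
4. Return the resulting matching $\mu^+$.

This procedure has the same possible outcomes as OA's. Their expansion round chooses a perfect matching between two copies of $\mathcal I$. It encodes a cycle packing that has labels in $B$, moves all of $B$, and moves as many students as possible. By Section 3, this is Step 2. Their refinement calls an edge $i\to j$ within $B^*$ admissible exactly when $i$ is $B^*$-eligible for the current school of $j$, which gives Step 3.

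**Theorem 2 (Ortega and Arribillaga).** *Let $\delta$ be Pareto-inefficient, and let $\mu^+$ be the outcome of any run of SJBC+. Then:*

1. *$\mu^+$ Pareto-dominates $\delta$;*
2. *$\mu^+$ is justifiable;*
3. *no justifiable matching Pareto-dominates $\mu^+$;*
4. *$\mathcal B(\mu^0)\subseteq\mathcal B(\mu^+)$;*
5. *the run can be carried out in time polynomial in $|I|$ and $|S|$.*

Appendix B gives the proof. Parts 1, 2 and 4 hold because the run ends in $F(B^*)$. Part 3 is the second application of Lemma 3 illustrated in Example 1.

Since the proof needs only (S), we may change preferences while keeping $\delta$ as the baseline. This gives a property that OA do not state. The change of preferences below is the one they use to study top-manipulations, in their Proposition 3.

**Corollary 1.** *No justifiable matching $\nu$ has $\mathcal B(\nu)\supsetneq\mathcal B(\mu^+)$, whether or not it Pareto-dominates $\mu^+$.*

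*Proof.* Suppose that $\nu$ does. For each $i\in\mathcal B(\nu)$, move $\nu_i$ to the top of her list. The sets $\{s:s\succ_i\delta_i\}$ do not change. Neither, therefore, do (S), $\mathcal M$, the beneficiary sets, the sets $F(B)$, justifiability or $\mu^0$.

The original expansion phase thus remains valid. Completing it under the new preferences gives an outcome $\mu'$ with $\mathcal B(\mu')=B^*=\mathcal B(\mu^+)$. Now $\nu\neq\mu'$, it gives all of $\mathcal B(\nu)$ their first choices, and it agrees with $\mu'$ elsewhere. So $\nu$ Pareto-dominates $\mu'$ under the new preferences, contrary to Part 3. ∎

## 5. Conclusion

The existence of a justifiable improvement and the constrained efficiency of SJBC+ rest on the same cycle. Formed at DA among all improvable students, it starts the algorithm. Formed at a later matching, among those who would gain from a justifiable improvement of it, it shows that the algorithm has not finished. Neither step uses the student-optimality of DA, so both theorems hold from any stable baseline.

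## Appendix A. Proof of Theorem 1

Every student is eligible for her DA school, and a beneficiary $i$ of $\mu\in\mathcal M$ is an improvable student who prefers $\mu_i$ to $\delta_i$. Hence $\mu\in F(\emptyset)$ if and only if $i=e(\mu_i)$ for every beneficiary $i$. Executing any subset of the JBC cycles therefore gives a member of $F(\emptyset)$. By Lemma 3 there is at least one cycle, so $\mu^0$ Pareto-dominates $\delta$.

Conversely, let $\mu\in F(\emptyset)$, and let $X$ be the set of schools with an arrival from $\delta$ to $\mu$. The only arrival at $s\in X$ is $e(s)$, so the schools with a departure form the set $f(X)$. Lemma 1 gives $f(X)=X$. Thus $X$ is a union of cycles of $f$, and $\mu$ executes exactly those cycles. ∎

## Appendix B. Proof of Theorem 2

**[Parts 1, 2 and 4]** By Theorem 1 and Lemma 2(b), $\mu^0$ is justifiable. Suppose that an expansion round starts from a justifiable matching with beneficiary set $B$. Then $F(B)\ne\emptyset$ by Lemma 2(a), and the chosen matching benefits all of $B$ and is justifiable by Lemma 2(b). Expansion therefore ends in $F(B^*)$, where $B^*\supseteq\mathcal B(\mu^0)\ne\emptyset$. Because its last round maximizes the number of beneficiaries and adds none,
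$$\mathcal B(\rho)=B^*\quad\text{for every }\rho\in F(B^*).\tag{1}$$
By Lemma 2(c), refinement stays in $F(B^*)$. So $\mu^+$ is a justifiable member of $\mathcal M$ with beneficiary set $B^*$, which proves the three parts.

**[Part 3]** Suppose that a justifiable $\nu$ Pareto-dominates $\mu^+$. Apply Lemma 3 at $\mu^+$ with $\mathcal N=\{\nu\}$, and take a cycle of $f$.

The resulting improvement cycle is $B^*$-eligible. Otherwise, for some $s$ on the cycle, a student $h\in\mathcal I\setminus B^*$ prefers $s$ to $\delta_h=\mu^+_h$ and outranks $e(s)$. She then outranks every member of $D$ who wants $s$. It follows that $h\notin D$, so $\nu_h=\delta_h$. It also follows that she outranks any student who arrives at $s$ under $\nu$, and Lemma 3 provides one. Thus $\nu$ violates the priority of $h\in\mathcal I\setminus\mathcal B(\nu)$, a contradiction.

By Lemma 2(c), executing the cycle gives a member of $F(B^*)$, under which all students on the cycle are beneficiaries. By (1), they all lie in $B^*$. But then refinement could not have stopped at $\mu^+$.

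**[Part 5]** DA makes at most $|I||S|$ proposals to schools. By the description of $\mathcal M$ through permutations in Section 3, $\mathcal I$ consists of the students who lie on an improvement cycle at $\delta$. Graph search therefore finds $\mathcal I$, and then $\mu^0$.

Every expansion round but the last adds a beneficiary, so there are at most $|I|$ rounds. A round asks for a maximum-weight perfect matching between two copies of $\mathcal I$. The edges are $(i,i)$, of weight 0, for $i\notin B$, and $(i,j)$, of weight 1, whenever $i$ prefers $\delta_j$ to $\delta_i$ and is $B$-eligible for it. A maximum-weight perfect matching in a bipartite graph can be found in polynomial time (Munkres, 1957).

Each refinement cycle is found by graph search. It moves some student up her list and nobody down, so there are at most $|I||S|$ of them. ∎
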